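\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The asymptotic size of Sperner partition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SP(n,k)$ be the largest number of partitions of an $n$-set into $k$ nonempty parts such that no part of one partition lies inside a part of another. Write $n=ck+r$ with $0\leq r<k$. For $3\leq k\leq n/2$, we prove that $\SP(n,k)$ is asymptotic to the upper bound $\MMS(n,k)$ of Meagher, Moura and Stevens if and only if $\max\{c,k-r\}\to\infty$. This includes a conjecture of Gowty and Horsley. When $c$ and $k-r$ are both fixed, we show that $\SP(n,k)/\binom nc$ converges, and we identify the limit as the value of an extremal problem on shadows of regular hypergraphs. We also obtain sharp error terms. In particular, for fixed $k\geq3$ and $n$ not divisible by $k$, the relative gap between $\SP(n,k)$ and $\MMS(n,k)$ has order exactly $(\log n)/n$.
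\end{abstract}

\section{Introduction}

A collection of partitions of an $n$-set, each into $k$ nonempty parts, is an \emph{$(n,k)$-Sperner partition system} if no part of one partition is contained in a part of another. We write $\SP(n,k)$ for the largest size of such a collection. These systems were defined by Meagher, Moura and Stevens \cite{MMS}, and they are equivalent to the $(1,\bar1)$-detecting arrays used in fault location (see \cite{CCGHZ}).

Throughout, the integers $c$, $r$ and $s$ are given by
\[n=ck+r,\qquad 0\leq r<k,\qquad s=k-r.\]
It was shown in \cite{MMS} that
\[\SP(n,k)\leq\MMS(n,k)=\frac{\binom nc}{s+\frac{r(c+1)}{n-c}},\]
and that both sides equal $\binom{n-1}{c-1}$ when $r=0$. The cases $k=1$ and $c=1$ are trivial, and Li and Meagher \cite{LM} settled the case $k=2$. We therefore assume that $3\leq k\leq n/2$. The next theorem collects the known conditions under which the bound is asymptotically attained. Part (a) is due to Chang, Colbourn, Gowty, Horsley and Zhou \cite{CCGHZ}, and parts (b) and (c) are due to Gowty and Horsley \cite{GH}.

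\begin{theorem}[\cite{CCGHZ,GH}]\label{t:known}
As $n\to\infty$, we have $\SP(n,k)\sim\MMS(n,k)$ in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] $c\to\infty$, and either $s\to\infty$, or $n$ is even and $r\notin\{1,k-1\}$.
\item[\textup{(b)}] $s=\Theta(n)$.
\item[\textup{(c)}] $c\to\infty$, $k$ is odd, and either $n\equiv k+1\pmod{2k}$, or $k\geq5$ and $n\equiv k-1\pmod{2k}$.
\end{itemize}
\end{theorem}

This leaves three regimes. The first has $k=3$ and $n\equiv2\pmod 6$, where Gowty and Horsley conjectured the same conclusion. The second has $n$ odd, $c\to\infty$ and $s$ bounded, and the third has $c$ bounded and $s=o(n)$. We know of no later progress on these. The conclusion does not always hold, as the determinations of $\SP(3k-6,k)$ in \cite{CCGHZ} and of $\SP(3k-2,k)$, to within one, in \cite{GH} show. Our main result says exactly when it does.

\begin{theorem}\label{t:main}
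Let $n\to\infty$ with $3\leq k\leq n/2$. Then $\SP(n,k)\sim\MMS(n,k)$ if and only if $\max\{c,s\}\to\infty$.
\end{theorem}

The first two regimes are covered by a single inequality, which is uniform in $k$ and has no parity conditions.

\begin{theorem}\label{t:largec}
There is an absolute constant $C$ such that $\SP(n,k)\geq(1-Cc^{-1/2})\MMS(n,k)$ whenever $3\leq k\leq n/2$.
\end{theorem}

When $k$ is fixed, we can find the true order of the error.

\begin{theorem}\label{t:fixedk}
Fix $k\geq3$ and let $n\to\infty$ through integers not divisible by $k$. Then
\[\SP(n,k)=\left(1-\Theta\Bigl(\frac{\log n}{n}\Bigr)\right)\MMS(n,k).\]
\end{theorem}

At the other extreme, when $c$ is fixed and $r$ is not too small, we can find the error asymptotically.

\begin{theorem}\label{t:fixedc}
Fix $c\geq2$ and suppose that $s\to\infty$ and $r^{c+1}/k^2\to\infty$. Then
\[\SP(n,k)=\left(1-(1+o(1))\Bigl(\frac{(c+1)r}{sn}\Bigr)^{1-1/c}\right)\MMS(n,k).\]
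\end{theorem}

It remains to describe $\SP(n,k)$ when $c$ and $s$ are both fixed, in which case $\MMS(n,k)\sim\binom nc/(s+1)$. A \emph{$j$-graph} is a family of $j$-subsets, called edges, of a finite vertex set. It is \emph{regular} if all vertices lie in the same positive number of edges. The \emph{shadow} $\partial G$ of a $(c+1)$-graph $G$ consists of the $c$-sets that are contained in an edge. If $G$ has $m$ vertices, put
\[x(G)=\frac{(c+1)!\,|G|}{m^{c+1}}\qquad\text{and}\qquad\sigma(G)=\frac{c!\,|\partial G|}{m^c}.\]
Define
\[\lambda(c,s)=\sup_G\,\min\Bigl\{x(G),\frac{1-\sigma(G)}{s}\Bigr\},\]
where $G$ ranges over all regular $(c+1)$-graphs.

\begin{theorem}\label{t:limit}
Fix $c\geq2$ and $s\geq1$, and let $k\to\infty$ with $n=(c+1)k-s$. Then
\[\SP(n,k)\sim\lambda(c,s)\binom nc.\]
If $\xi$ is the positive solution of $s\xi+\xi^{1-1/c}=1$, then $0<\lambda(c,s)\leq\xi<\frac1{s+1}$. If $s=\ell^c-\ell$ for an integer $\ell\geq2$, then $\lambda(c,s)=\xi=\ell^{-c}$.
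\end{theorem}

Theorems~\ref{t:main} and~\ref{t:limit} together describe the asymptotics of $\SP(n,k)$ over the whole parameter range, although we do not have a closed form for $\lambda(c,s)$ in general. Every system that we construct is \emph{almost uniform}, meaning that each partition has $s$ parts of size $c$ and $r$ parts of size $c+1$. Meagher, Moura and Stevens \cite{MMS} conjectured that some largest system is almost uniform. Our results show that this holds up to a factor $1+o(1)$.

Section~\ref{s:prelim} fixes notation and states the earlier results that we use. Sections~\ref{s:largec}, \ref{s:fixedk} and~\ref{s:fixedc} prove Theorems~\ref{t:largec}, \ref{t:fixedk} and~\ref{t:fixedc}, each by a different construction. In Section~\ref{s:limit} we prove Theorem~\ref{t:limit} and deduce Theorem~\ref{t:main}. We end with some open questions.

\section{Preliminaries}\label{s:prelim}

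The ground set is always called $X$, and logarithms are natural. Put
\[M=\MMS(n,k),\qquad\alpha=\frac{sM}{\binom nc},\qquad\beta=\frac{rM}{\binom n{c+1}}=\frac{r(c+1)}{s(n-c)+r(c+1)}.\]
Thus $\alpha$ and $\beta$ are the proportions of the $c$-sets and $(c+1)$-sets that an almost uniform system of size $M$ would use. Since $n-c=r(c+1)+(s-1)c$, we have
\begin{equation}\label{e:basic}
\alpha+\beta=1,\qquad\beta\leq\frac1{s+1},\qquad M\geq\frac1k\binom nc\geq k^{c-1},
\end{equation}
and $\alpha=\beta=\frac12$ when $s=1$. Adding a new point to a smallest part of each partition shows that $\SP(n+1,k)\geq\SP(n,k)$, and preserves almost uniformity.

A \emph{clutter} is a family of nonempty sets none of which contains another. The LYM inequality states that $\sum_{E\in\F}\binom n{|E|}^{-1}\leq1$ for each clutter $\F$ on an $n$-set. The parts of a Sperner partition system are distinct and form a clutter.

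Suppose that $X$ is partitioned into \emph{blocks} $X_1,\ldots,X_m$. The \emph{profile} of a set $E\subseteq X$ is the vector $(|E\cap X_1|,\ldots,|E\cap X_m|)$. A family is \emph{invariant} if membership in it depends only on the profile. We write $\vol_w(\F)=\sum_{E\in\F}|E\cap X_w|$. The following lemma was derived in \cite{CCGHZ} from a theorem of Bryant \cite{Bry}; it is also Lemma~2.1 of \cite{GH}.

\begin{lemma}[\cite{CCGHZ}]\label{l:profile}
Let $\F$ be an invariant clutter. Suppose that $\F$ has pairwise disjoint subfamilies $\F_1,\ldots,\F_p$ such that $|\F_z|=k$ and $\vol_w(\F_z)=|X_w|$ for all $z$ and $w$. Then there is an $(n,k)$-Sperner partition system with $p$ partitions, all of whose parts are in $\F$.
\end{lemma}

For real $y\geq1$, let $\mathrm{LL}_c(y)=\binom q{c-1}$, where $q\geq c$ is the real number with $\binom qc=y$, and let $\mathrm{LL}_c(0)=0$. Theorem~2 of \cite{CCGHZ} states that if $k\geq4$, $n\geq2k+2$ and $p=\SP(n,k)$, then
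\begin{equation}\label{e:LL}
\Bigl\lceil\frac{csp}{n}\Bigr\rceil+\mathrm{LL}_c\Bigl(\Bigl\lfloor\frac{(c+1)rp}{n}\Bigr\rfloor\Bigr)\leq\binom{n-1}{c-1}.
\end{equation}
We use it in the following form.

\begin{lemma}\label{l:upper}
Fix $c\geq2$ and let $n\to\infty$ with $r\geq2$. Put $p=\SP(n,k)$, $a=sp/\binom nc$ and $b=rp/\binom n{c+1}$. If $bn^c\to\infty$, then $a+(1+o(1))b^{1-1/c}\leq1$.
\end{lemma}

\begin{proof}
The first term of \eqref{e:LL} is at least $a\binom{n-1}{c-1}$. The argument of $\mathrm{LL}_c$ is $\lfloor b\binom{n-1}c\rfloor$, which tends to infinity. So the corresponding $q$ satisfies $q\sim b^{1/c}n$, and the second term is asymptotic to $b^{1-1/c}\binom{n-1}{c-1}$.
\end{proof}

Two further results are needed only for Theorem~\ref{t:fixedk}. The first is due to Molloy and Reed \cite[Theorem~2]{MR}, and we quote it in the form given in \cite{EGJ}. A \emph{matching} is a set of pairwise disjoint edges.

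\begin{lemma}[\cite{MR}]\label{l:MR}
Fix $k\geq2$ and $0<\delta<1$, and let $\Delta$ be sufficiently large. Suppose that in a $k$-graph each vertex is in at most $\Delta$ edges and each pair of vertices is in at most $\Delta^\delta$ edges. Then the edges can be partitioned into at most $\Delta+\Delta^{1-(1-\delta)/k}\log^5\Delta$ matchings.
\end{lemma}

The second is the robust Kruskal--Katona theorem of O'Donnell and Wimmer \cite[Theorem~1.3]{OW}. The \emph{density} $\mu(\B)$ of a family $\B$ of $j$-subsets of $X$ is $|\B|/\binom nj$.

\begin{lemma}[\cite{OW}]\label{l:OW}
For each $\e>0$ there is a $\delta>0$ such that the following holds for large $n$. Let $\B$ be a family of $j$-subsets of $X$ such that $j/n$ and $\mu(\B)$ both lie in $[\e,1-\e]$. Suppose that, for each $v\in X$, the proportion of $j$-sets containing $v$ that are in $\B$ and the proportion of $j$-sets avoiding $v$ that are in $\B$ differ by less than $n^{-\e}$. Then $\mu(\partial\B)\geq\mu(\B)+\delta(\log n)/n$.
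\end{lemma}

\section{Proof of Theorem~\ref{t:largec}}\label{s:largec}

The constructions for large $c$ in \cite{CCGHZ,GH} use two equal blocks. They take sets of one size that are well balanced between the blocks, and sets of the other size that are not. The difficulty is to group these sets so that their imbalances cancel, and in \cite{GH} this is expressed as an integer program. We follow the same plan with three blocks. An imbalance is then a vector in a plane, and $k$ imbalances of given lengths can cancel whenever those lengths are the sides of a polygon. A similar polygon condition occurs in the theory of joint mixability \cite{WW}.

In this section all implied constants are absolute. We may assume that $r\geq1$ and, by increasing $C$, that $c$ is large. Split $X$ into three blocks whose sizes $n_1,n_2,n_3$ differ by at most one. Let $N(\tau)=\prod_w\binom{n_w}{\tau_w}$ be the number of sets with profile $\tau\in\mathbb Z^3$. Put
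\[\nu=\tfrac1k(n_1,n_2,n_3),\qquad V=\frac{c(k-1)}{3k}=\Theta(c),\qquad\Pi=\{y\in\mathbb R^3:y_1+y_2+y_3=0\}.\]
We use the Euclidean norm, and integrals over $\Pi$ are with respect to area. For a constant $K\geq1$, define a radial function on $\Pi$ by
\[g(y)=\frac{e^{-|y|^2/2V}}{2\pi V}\max\Bigl\{0,\;1-\frac{K(1+|y|/\sqrt V)^3}{\sqrt c}\Bigr\}.\]

\begin{lemma}\label{l:local}
There is an absolute constant $K$ such that $\sqrt3\,g(y)\leq N(\tau)/\binom nj$ whenever $j\in\{c,c+1\}$, the vector $\tau\in\mathbb Z^3$ has sum $j$, and $y\in\Pi$ satisfies $|\tau-\nu-y|<4$.
\end{lemma}

\begin{proof}
Let $t=|y|/\sqrt V$. We may assume that $g(y)>0$, so $t\leq c^{1/6}$ and $|\tau-\nu|=O(c^{2/3})$. Put $b(L,i)=\binom Lik^{-i}(1-1/k)^{L-i}$. With $W=L(k-1)/k^2$ and $d=i-L/k$, Stirling's formula gives
\[b(L,i)=\frac1{\sqrt{2\pi W}}\exp\Bigl(-\frac{d^2}{2W}+O\Bigl(\frac{(1+|d|/\sqrt W)^3}{\sqrt W}\Bigr)\Bigr)\]
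uniformly for $W\geq1$ and $|d|\leq W/2$. For $(L,i)=(n_w,\tau_w)$ we have $W=V+O(1)$ and $d=\tau_w-\nu_w$. For $(L,i)=(n,j)$ we have $W=3V+O(1)$ and $|d|\leq1$. Also $|\tau-\nu|^2/V=t^2+O((1+t)/\sqrt c)$. Hence
\[\frac{N(\tau)}{\binom nj}=\frac{\prod_wb(n_w,\tau_w)}{b(n,j)}=\frac{\sqrt3}{2\pi V}\exp\Bigl(-\frac{t^2}2+O\Bigl(\frac{(1+t)^3}{\sqrt c}\Bigr)\Bigr).\]
The implied constant does not depend on $K$, so the result follows from $e^{-u}\geq1-u$.
\end{proof}

We fix this $K$. The next lemma is the standard device of systematic sampling. Write $\Lambda(u)=\max\{0,1-|u|\}$.

\begin{lemma}\label{l:systematic}
If the real numbers $y_1,\ldots,y_k$ have an integer sum, then there are random integers $z_1,\ldots,z_k$ with the same sum such that $\Pr(z_i=a)=\Lambda(y_i-a)$ for all $i$ and all integers $a$.
\end{lemma}

\begin{proof}
Let $S_i=y_1+\cdots+y_i$, let $U$ be uniform on $[0,1)$, and put $z_i=\lfloor S_i+U\rfloor-\lfloor S_{i-1}+U\rfloor$. The sum telescopes to $S_k$. Also $z_i=\lfloor y_i+U'\rfloor$, where the fractional part $U'$ of $S_{i-1}+U$ is uniform on $[0,1)$.
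\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:largec}}}]
The function $g$ is bounded above by a Gaussian density on $\Pi$. It follows from its definition that $1-O(c^{-1/2})\leq\int g\leq1$, and that its integral over any annulus of width $10$ centred at the origin is $O(c^{-1/2})$. Since $\beta\leq\frac12\leq\alpha$, we can choose $\rho$ so that the regions $D_1=\{y\in\Pi:|y|\leq\rho\}$ and $D_2=\{y\in\Pi:|y|\geq\rho+10\}$ satisfy
\[\int_{D_1}g=\beta\qquad\text{and}\qquad\int_{D_2}g=(1-\e)\alpha,\qquad\text{where }0\leq\e=O(c^{-1/2}).\]
Let $(j_1,k_1,j_2,k_2)$ be $(c+1,r,c,s)$ if $s\geq2$, and $(c,s,c+1,r)$ if $s=1$. In both cases $k_2\geq2$, because $k\geq3$. Recalling that $\alpha=\beta$ when $s=1$, in both cases we also have
\begin{equation}\label{e:mass}
\frac{k_1M}{\binom n{j_1}}=\beta\qquad\text{and}\qquad\frac{k_2M}{\binom n{j_2}}=\alpha.
\end{equation}
Let $\F$ consist of the $j_1$-sets whose profile $\tau$ has $|\tau-\nu|<\rho+4$, and the $j_2$-sets whose profile has $|\tau-\nu|>\rho+6$. Adding a point to a set moves its profile a distance of $1$, so $\F$ is an invariant clutter. A \emph{pattern} is a sequence of $k$ profiles of members of $\F$ with sum $(n_1,n_2,n_3)$.

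We now construct a random pattern. For $u\in\{1,2\}$, let $R_u$ be distributed as the norm of a point of $D_u$ chosen with density proportional to $g$. Then $R_1<R_2$. As $k_2\geq2$, there is a closed polygon in $\Pi$ with $k_1$ sides of length $R_1$ and $k_2$ sides of length $R_2$. Apply a uniformly random rotation to it, and let $Y_1,\ldots,Y_k$ be its side vectors. Say that the index $i$ has \emph{type} $u$ if $|Y_i|=R_u$. Then $\sum_iY_i=0$. Since $g$ is radial, if $i$ has type $u$ then $Y_i$ has density $g/\int_{D_u}g$ on $D_u$.

For $w=1$ and $w=2$ independently, apply Lemma~\ref{l:systematic} to the numbers $\nu_w+Y_{i,w}$, whose sum over $i$ is $n_w$. Call the resulting integers $\tau_{i,w}$. For $i$ of type $u$, put $\tau_{i,3}=j_u-\tau_{i,1}-\tau_{i,2}$. Then $\sum_i\tau_i=(n_1,n_2,n_3)$.

Let $i$ have type $u$ and let $\tau\in\mathbb Z^3$ have sum $j_u$. Then
\[\Pr(\tau_i=\tau\mid Y_i=y)=\Lambda(\nu_1+y_1-\tau_1)\,\Lambda(\nu_2+y_2-\tau_2).\]
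This function of $y$ has integral $\sqrt3$ over $\Pi$, since the area element is $\sqrt3\,dy_1\,dy_2$. Where it is nonzero, the coordinates of $\tau-\nu-y$ are less than $1$, $1$ and $3$ in absolute value, so $|\tau-\nu-y|<4$. Lemma~\ref{l:local} therefore gives
\[\Pr(\tau_i=\tau)\leq\frac{N(\tau)}{\binom n{j_u}\int_{D_u}g}.\]
It follows that $(\tau_1,\ldots,\tau_k)$ is a pattern with probability $1$. By \eqref{e:mass}, the expected number of occurrences in it of any profile $\tau$ is at most $N(\tau)/((1-\e)M)$.

Consider the linear program with a variable $x_P\geq0$ for each pattern $P$, in which we maximise $\sum_Px_P$ subject to
\[\sum_P(\text{number of occurrences of $\tau$ in $P$})\,x_P\leq N(\tau)\quad\text{for each profile $\tau$ of a member of $\F$}.\]
Taking $x_P=(1-\e)M\Pr(P)$ shows that the optimum is at least $(1-\e)M$. There are at most $\binom{c+2}2+\binom{c+3}2=(c+2)^2$ constraints, so some optimal solution has at most $(c+2)^2$ nonzero variables. Take $\lfloor x_P\rfloor$ copies of each pattern $P$ from this solution. The constraints allow us to represent all the profiles in these copies by distinct members of $\F$. By Lemma~\ref{l:profile},
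\[\SP(n,k)\geq(1-\e)M-(c+2)^2.\]
The theorem follows because $M\geq3^{c-1}$ by \eqref{e:basic}.
\end{proof}

\section{Proof of Theorem~\ref{t:fixedk}}\label{s:fixedk}

In this section $k\geq3$ is fixed, $r\geq1$, $n$ is large, and implied constants may depend on $k$. Note that $\frac1{2k^2}\leq\beta\leq\frac12$ and $M=\Theta(\binom nc)$.

For the lower bound we use a clutter generated by random sets of logarithmic size. This is modelled on the tribes function of Ben-Or and Linial \cite{BL} and on Talagrand's random monotone families \cite{Tal}. It is useful here because disjoint sets belong to it independently.

\begin{lemma}\label{l:random}
There is an almost uniform system with $(1-O(\frac{\log n}n))M$ partitions.
\end{lemma}

\begin{proof}
Let $t=\lceil10\log n\rceil$ and define $\theta$ by $(1-\theta)^{\binom{c+1}t}=\beta$. Then $\theta\binom{c+1}t\leq\log(1/\beta)=O(1)$. \emph{Mark} each $t$-subset of $X$ independently with probability $\theta$. Call a $c$-set \emph{good} if it contains a marked set, and call a $(c+1)$-set \emph{good} if it contains none. The good sets form a clutter. A $(c+1)$-set is good with probability $\beta$, and a $c$-set is good with probability
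\[a=1-\beta^{1-t/(c+1)},\qquad\text{where}\quad 0\leq\alpha-a=O\Bigl(\frac{\log n}n\Bigr).\]

Let $\PP$ be the set of all partitions of $X$ into $s$ parts of size $c$ and $r$ parts of size $c+1$, and let $T=|\PP|$. For any member of $\PP$, the probability that all its parts are good is $\gamma=a^s\beta^r=\Theta(1)$. The number $T_E$ of members of $\PP$ having $E$ as a part is $\alpha T/M$ if $|E|=c$, and $\beta T/M$ if $|E|=c+1$. Let $Z_E$ count those among them whose other parts are all good. Its expectation is $T_E\gamma/a$ or $T_E\gamma/\beta$, respectively. Thus
\[\mathbb EZ_E\leq D\quad\text{and}\quad T_E=\Theta(D),\qquad\text{where }D=\frac{\alpha\gamma T}{aM}.\]

We next bound the variance of $Z_E$. Write $Z_E=\sum_PI_P$, with one indicator variable for each $P\in\PP$ having $E$ as a part. For two such partitions $P$ and $P'$, let $S(P,P')$ be the family of $t$-subsets of $X\setminus E$ that lie within a part of $P$ and within a part of $P'$. Given the marks on $S(P,P')$, the variables $I_P$ and $I_{P'}$ are independent. So their covariance equals that of their conditional expectations. These take values in $[0,1]$ and are constant on the event that no member of $S(P,P')$ is marked. Hence
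\[|\mathrm{Cov}(I_P,I_{P'})|\leq\theta\,|S(P,P')|.\]
At most $k\binom{c+1}t$ of the $t$-sets lie within a part of $P$. Since $|X\setminus E|\geq2c$, the proportion of choices of $P'$ for which a given $t$-subset of $X\setminus E$ lies within a part is at most $k(\frac{c+1}{2c})^t\leq k(\frac23)^t\leq kn^{-4}$. Therefore
\[\mathrm{Var}\,Z_E\leq T_E^2\,\theta\binom{c+1}tk^2n^{-4}=O(D^2n^{-4}).\]

Let $\Delta=(1+1/n)D$, and call $E$ \emph{overloaded} if $Z_E>\Delta$. By Chebyshev's inequality this has probability $O(n^{-2})$. Taking expectations, we find a marking for which at least $(1-O(n^{-2}))\gamma T$ members of $\PP$ have only good parts and no overloaded parts. Regard these partitions as the edges of a $k$-graph $H$ whose vertices are the good sets. Each vertex of $H$ is in at most $\Delta$ edges.

If $E$ and $E'$ are two parts of a member of $\PP$, then by symmetry the number of members of $\PP$ having both as parts is at most
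\[kT_E\Big/\binom{n-|E|}{|E'|}\leq kT_E\Big/\binom{2c}c=O(2^{-c}\Delta).\]
In particular $\Delta=\Omega(2^c)$. Also $\Delta=O(k^n)$, so this bound is at most $\Delta^\delta$ for some constant $\delta<1$. By Lemma~\ref{l:MR}, the edges of $H$ split into $(1+O(1/n))\Delta$ matchings. One of them has size at least
\[(1-O(1/n))\frac{\gamma T}D=(1-O(1/n))\frac a\alpha M.\]
A matching in $H$ is a set of partitions whose parts are distinct members of a clutter, so it is a Sperner partition system.
\end{proof}

For the upper bound, we first reduce to almost uniform systems.

\begin{lemma}\label{l:reduce}
In a Sperner partition system with $(1-\eta)M$ partitions, only $O(\eta M)$ partitions have a part whose size is not in $\{c,c+1\}$.
\end{lemma}

\begin{proof}
Let $\phi(j)=1/\binom nj$. For $1\leq j\leq n-1$,
\[\phi(j-1)-2\phi(j)+\phi(j+1)=\Bigl(\frac{n-j+1}j+\frac{j+1}{n-j}-2\Bigr)\phi(j).\]
The two fractions have product greater than $1$, so $\phi$ is convex. For $j\in\{c,c+1\}$ the bracket tends to $k-1+\frac1{k-1}-2\geq\frac12$, and $\phi(j)=\Theta(1/M)$. Let $\psi$ be the affine function that agrees with $\phi$ at $c$ and $c+1$. Then there is a constant $\kappa>0$ such that $\phi(j)\geq\psi(j)+\kappa/M$ for all $j\notin\{c,c+1\}$.

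For any partition of $X$ into $k$ parts, the sum of $\psi(|E|)$ over its parts $E$ is $s\phi(c)+r\phi(c+1)=1/M$. So if $p'$ partitions have a part of another size, the LYM inequality gives $1-\eta+\kappa p'/M\leq1$.
\end{proof}

\begin{lemma}\label{l:gap}
If an almost uniform system has $(1-\eta)M$ partitions, then $\eta=\Omega(\frac{\log n}n)$.
\end{lemma}

\begin{proof}
We may assume that $\eta\leq n^{-1/2}$. Let $\A$ and $\B$ be the families of parts of sizes $c$ and $c+1$. Their densities are $(1-\eta)\alpha$ and $(1-\eta)\beta$. Since $\A$ is disjoint from $\partial\B$,
\begin{equation}\label{e:shadowgap}
\mu(\partial\B)-\mu(\B)\leq\eta.
\end{equation}

Fix $v\in X$. Let $a_1$ and $b_1$ be the proportions of the $c$-sets and $(c+1)$-sets containing $v$ that lie in $\A$ and $\B$. Define $a_0$ and $b_0$ in the same way for sets avoiding $v$. The LYM inequality on $X\setminus\{v\}$ gives $a_i+b_i\leq1$ for $i\in\{0,1\}$. Each partition has exactly one part containing $v$, so
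\[a_1\binom{n-1}{c-1}+b_1\binom{n-1}c=(1-\eta)M,\qquad\text{whereas}\qquad\alpha\binom{n-1}{c-1}+\beta\binom{n-1}c=M.\]
Subtracting, and using $a_1\leq1-b_1$ and $\alpha=1-\beta$, we obtain
\[(\beta-b_1)\left(\binom{n-1}c-\binom{n-1}{c-1}\right)\leq\eta M.\]
Counting the $k-1$ parts of each partition that avoid $v$ gives, in the same way,
\[(\beta-b_0)\left(\binom{n-1}{c+1}-\binom{n-1}c\right)\leq(k-1)\eta M.\]
As $k\geq3$, both differences of binomial coefficients are $\Theta(M)$. Thus $b_0,b_1\geq\beta-O(\eta)$. On the other hand,
\[\frac{c+1}n\,b_1+\Bigl(1-\frac{c+1}n\Bigr)b_0=\mu(\B)\leq\beta.\]
Hence $|b_1-b_0|=O(\eta)=O(n^{-1/2})$. Lemma~\ref{l:OW} now applies to $\B$ with $\e=1/(4k^2)$, and the result follows from \eqref{e:shadowgap}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:fixedk}}}]
Write $\SP(n,k)=(1-\eta)M$. Lemma~\ref{l:random} gives $\eta=O(\frac{\log n}n)$. By Lemma~\ref{l:reduce}, a largest system contains an almost uniform system with $(1-O(\eta))M$ partitions. So Lemma~\ref{l:gap} gives $\eta=\Omega(\frac{\log n}n)$.
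\end{proof}

\section{Proof of Theorem~\ref{t:fixedc}}\label{s:fixedc}

For bounded $c$, Gowty and Horsley \cite{GH} divide $X$ into many equal blocks and take the parts of size $c+1$ from within blocks. We allow an arbitrary regular hypergraph to dictate where these parts lie, and we can use almost all of the $c$-sets outside their shadow. To do so, we first share out the sets approximately, and then correct the errors with a small reserve of $(c+1)$-sets.

The first step uses the rounding method of Beck and Fiala \cite{BF}, in a multicolour form like that of Doerr and Srivastav \cite{DS}.

\begin{lemma}\label{l:round}
Let $\F$ be a family of $j$-subsets of $X=X_1\cup\cdots\cup X_m$, let $p$ be a positive integer, and let $0\leq\theta\leq1/p$. Then $\F$ has pairwise disjoint subfamilies $\F_1,\ldots,\F_p$ such that
\[|\vol_w(\F_z)-\theta\vol_w(\F)|\leq2(j+1)^2\quad\text{for all $z$ and $w$}.\]
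If $\theta|\F|$ is an integer, we may also require that $|\F_z|=\theta|\F|$ for all $z$.
\end{lemma}

\begin{proof}
Take variables $y_{E,z}\in[0,1]$ for $E\in\F$ and $z\in\{0,\ldots,p\}$. Initially, $y_{E,z}=\theta$ for $z\geq1$ and $y_{E,0}=1-p\theta$. We maintain the equations $\sum_zy_{E,z}=1$. For each $z\geq1$ we monitor the linear form $\sum_Ey_{E,z}$ and the $m$ linear forms $\sum_E|E\cap X_w|\,y_{E,z}$. The coefficients of any one variable in these forms sum to at most $j+1$.

Call a variable \emph{floating} if it is not $0$ or $1$. Call a form \emph{heavy} if its coefficients on floating variables sum to more than $2(j+1)$. Suppose that $f>0$ variables are floating. Then fewer than $f/2$ forms are heavy. Also, at most $f/2$ of the equations involve a floating variable, since none involves exactly one. So we can move the floating variables along a line, preserving the equations and the heavy forms, until one of them reaches $0$ or $1$.

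Repeat this until no variable is floating, and put $\F_z=\{E:y_{E,z}=1\}$. A form changes only after it ceases to be heavy, so its total change is at most $2(j+1)$.

If $\theta|\F|$ is an integer, move surplus sets from $\F_1,\ldots,\F_p$ to $\F_0$, and then use $\F_0$ to fill those that are too small. This is possible because $p\theta|\F|\leq|\F|$. Each $\F_z$ with $z\geq1$ gains or loses at most $2(j+1)$ sets, so $\vol_w(\F_z)$ changes by at most a further $2j(j+1)$.
\end{proof}

\begin{lemma}\label{l:blowup}
Fix $c\geq2$ and let $n\to\infty$. For each $n$, let $p$ be a positive integer and let $G$ be a regular $(c+1)$-graph on $\{1,\ldots,m\}$. Put $h=\lfloor n/m\rfloor$, and let $\Delta$ be the maximum number of members of $\partial G$ containing a vertex. Suppose that
\begin{itemize}
\item[\textup{(i)}] $r/m\to\infty$, \ $p=o(h^{c+1})$ \ and \ $n^{c-1}+\Delta h^c=O(p)$;
\item[\textup{(ii)}] $pr\leq|G|h^{c+1}$; and
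\item[\textup{(iii)}] $ps\leq\binom nc-(|\partial G|+2^cm)(h+1)^c$.
\end{itemize}
Then, for large $n$, there is an almost uniform $(n,k)$-Sperner partition system with $p$ partitions.
\end{lemma}

\begin{proof}
Split $X$ into blocks $X_1,\ldots,X_m$ of sizes $h$ or $h+1$. Note that $h\to\infty$ by (i). Let $\B$ consist of the $(c+1)$-sets that, for some edge $e$ of $G$, have one point in $X_w$ for each $w\in e$. Let $\mathcal R$ consist of the $(c+1)$-sets that lie in $X_w\cup X_{w+1}$ for some $w<m$. These two families are disjoint because $c+1\geq3$. Let $\A$ consist of the $c$-sets not in the shadow of $\B\cup\mathcal R$. Then $\A\cup\B\cup\mathcal R$ is an invariant clutter, and $|\A|\geq ps$ by (iii). We find the subfamilies required by Lemma~\ref{l:profile} in three steps.

\textbf{Step 1.} Only $O(\Delta h^c)$ of the $c$-sets meeting $X_w$ are missing from $\A$. So $\vol_w(\A)=|X_w|\binom{n-1}{c-1}-O(\Delta h^c)$. By (i), these volumes differ from one another by $O(p)$. Their sum is $c|\A|$, so $\vol_w(\A)=c|\A|/m+O(p)$. Apply Lemma~\ref{l:round} with $\theta=s/|\A|\leq1/p$. We obtain disjoint subfamilies $\A_1,\ldots,\A_p$ of $\A$ with
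\[|\A_z|=s\qquad\text{and}\qquad\vol_w(\A_z)=\frac{cs}m+O(1).\]

\textbf{Step 2.} Form $\B'\subseteq\B$ by keeping exactly $h^{c+1}$ sets for each edge of $G$. Since $G$ is regular, $\vol_w(\B')=(c+1)|\B'|/m$ for each $w$. Let $L$ be a large constant and put $\theta=(r-Lm)/|\B'|$. By (i) and (ii), $0\leq\theta\leq1/p$. Lemma~\ref{l:round} gives disjoint subfamilies $\B_1,\ldots,\B_p$ of $\B'$ with $\vol_w(\B_z)=(c+1)(r/m-L)+O(1)$. As $n=cs+(c+1)r$, the amounts still to be covered are
\[d_{z,w}=|X_w|-\vol_w(\A_z)-\vol_w(\B_z)=(c+1)L+O(1),\]
where the implied constant is independent of $L$. Fix $L$ so that $c\leq d_{z,w}=O(1)$ for all $z$ and $w$.

\textbf{Step 3.} For each $z$, write down $d_{z,1}$ copies of the symbol $1$, then $d_{z,2}$ copies of the symbol $2$, and so on. The length of this list is
\[n-cs-(c+1)|\B_z|=(c+1)(r-|\B_z|).\]
Cut it into $r-|\B_z|$ consecutive segments of length $c+1$. Since each $d_{z,w}\geq c$, a segment contains either one symbol or two consecutive symbols. It therefore specifies the profile of a member of $\mathcal R$. Any given profile is specified $O(1)$ times for each $z$, and so $O(p)$ times in all. There are $\Omega(h^{c+1})$ members of $\mathcal R$ with that profile. By (i), we can represent all the segments by distinct members of $\mathcal R$.

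Let $\mathcal R_z$ consist of the sets chosen for $z$. The family $\A_z\cup\B_z\cup\mathcal R_z$ has $s+r=k$ members, and it has volume $|X_w|$ in each block $X_w$. Lemma~\ref{l:profile} completes the proof.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:fixedc}}}]
Since $s\to\infty$, we have $\beta\sim(c+1)r/(sn)$ and $\beta\to0$. Since $s\leq k$ and $n<(c+1)k$, the hypothesis on $r$ gives $r^c\beta\to\infty$. Write $\SP(n,k)=(1-\eta)M$. We must show that $\eta\sim\beta^{1-1/c}$.

Fix $\e>0$, and let $q$ be a constant that is large in terms of $\e$ and $c$. Put
\[\ell=\Bigl\lfloor\Bigl(1-\frac{c+1}q\Bigr)\beta^{-1/c}\Bigr\rfloor\qquad\text{and}\qquad p=\bigl\lfloor(1-(1+\e)\beta^{1-1/c})M\bigr\rfloor.\]
Let $G$ be the disjoint union of $\ell$ complete $(c+1)$-graphs, each on $q$ vertices. We check the hypotheses of Lemma~\ref{l:blowup}. Here $m=\ell q=\Theta(\beta^{-1/c})$, so $r/m\to\infty$ and $h\sim n/m$.

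As $m\leq(q-c-1)\beta^{-1/c}$, we have
\[\frac{|G|h^{c+1}}{\binom n{c+1}}\geq(1+o(1))\Bigl(\frac{q-c}m\Bigr)^c\geq(1+o(1))\Bigl(\frac{q-c}{q-c-1}\Bigr)^c\beta.\]
This exceeds $\beta=rM/\binom n{c+1}$ for large $n$, which gives (ii). Next, $|\partial G|\leq\ell q^c/c!$, so
\[\frac{(|\partial G|+2^cm)(h+1)^c}{\binom nc}\leq(1+o(1))(1+c!\,2^cq^{1-c})\,\ell^{1-c}\leq(1+\e)\beta^{1-1/c}\]
by the choice of $q$. Together with $sM\leq\binom nc$, this gives (iii).

For (i), note that $p=\Theta(n^c/s)$ and $\Delta=O(1)$. Thus $n^{c-1}=O(p)$ and $\Delta h^c=O(\beta n^c)=O(p)$. Finally, (ii) gives $p=O(mh^{c+1}/r)=o(h^{c+1})$.

Hence $\SP(n,k)\geq p$ for large $n$. The floor in the definition of $p$ is negligible, because $M\beta^{1-1/c}=\Omega((n^c\beta)^{1-1/c})\to\infty$. As $\e$ was arbitrary, $\eta\leq(1+o(1))\beta^{1-1/c}$. In particular $\eta\to0$.

For the reverse inequality, apply Lemma~\ref{l:upper} with $a=(1-\eta)(1-\beta)$ and $b=(1-\eta)\beta$. It gives
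\[\eta\geq\eta(1-\beta)\geq(1+o(1))\beta^{1-1/c}-\beta=(1+o(1))\beta^{1-1/c}.\qedhere\]
\end{proof}

\section{Proofs of Theorems~\ref{t:limit} and~\ref{t:main}}\label{s:limit}

Until the proof of Theorem~\ref{t:main}, the integers $c\geq2$ and $s\geq1$ are fixed, $n=(c+1)k-s$, and $\lambda=\lambda(c,s)$. Thus $r\sim n/(c+1)$. Every regular $(c+1)$-graph has $x(G)>0$ and $\sigma(G)<1$, so $\lambda>0$.

\begin{lemma}\label{l:limitlower}
There is an almost uniform system with at least $(\lambda-o(1))\binom nc$ partitions.
\end{lemma}

\begin{proof}
Let $0<\e<\lambda/2$. Choose a regular $G$ with $x(G)\geq\lambda-\e$ and $1-\sigma(G)\geq s(\lambda-\e)$. Replacing each vertex by $L$ copies, and each edge by its $L^{c+1}$ lifts, preserves regularity, $x(G)$ and $\sigma(G)$. So we may assume that the number $m$ of vertices satisfies $c!\,2^cm^{1-c}<\e$.

Apply Lemma~\ref{l:blowup} with this fixed $G$ and with $p=\lfloor(\lambda-2\e)\binom nc\rfloor$. Condition (i) holds because $h=\Theta(n)$ and $p=\Theta(n^c)$. Condition (ii) holds because $x(G)>\lambda-2\e$. Condition (iii) holds because $1-\sigma(G)-c!\,2^cm^{1-c}>s(\lambda-2\e)$.
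\end{proof}

For the converse, we show that the parts of size $c+1$ in a large system form a nearly regular hypergraph, and then make it exactly regular.

\begin{lemma}\label{l:limitupper}
If $\SP(n,k)\sim x\binom nc$ along some sequence of values of $n$, where $x>0$, then $x\leq\lambda$.
\end{lemma}

\begin{proof}
Take a system with $p=\SP(n,k)$ partitions, and let $N_j\leq\binom nj$ be its number of parts of size $j$. Each partition has $k$ parts whose sizes sum to $(c+1)k-s$, so $\sum_j(c+1-j)N_j=ps$. The terms with $j<c$ contribute $O(n^{c-1})$. Hence
\[N_c=ps+\sum_{j\geq c+2}(j-c-1)N_j-O(n^{c-1}).\]
It follows that $N_c\geq(sx-o(1))\binom nc$. Since $j\leq(c+2)(j-c-1)$ for $j\geq c+2$, it also follows that $\sum_{j\neq c+1}jN_j=O(n^c)$.

Let $\B$ be the family of parts of size $c+1$. No part of size $c$ is in $\partial\B$, so
\begin{equation}\label{e:shadowB}
|\partial\B|\leq(1-sx+o(1))\binom nc.
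\end{equation}
Every point lies in exactly $p$ parts. So the numbers $p-\deg_\B(v)$ are nonnegative and sum to $O(n^c)$, and only $O(\sqrt n)$ of them exceed $n^{c-1/2}$. Fix an integer $b\geq2$. Delete these exceptional points, and fewer than $b$ others, so that the remaining set $X'$ splits into $b$ groups of the same size $y\sim n/b$. Let $\B'$ consist of the members of $\B$ that lie in $X'$. Then $\deg_{\B'}(v)=p-O(n^{c-1/2})$ for every $v\in X'$.

Put
\[\gamma=\frac{y^c}{2b\,c!},\qquad D=\Bigl(1-\frac1b\Bigr)p+\gamma,\qquad f(v)=D-\Bigl(1-\frac1b\Bigr)\deg_{\B'}(v).\]
Then $f(v)=(1+o(1))\gamma$ uniformly for $v\in X'$. For a $(c+1)$-subset $E$ of a group $Y$, define
\[\psi(E)=\binom{y-2}c^{-1}\Bigl(\sum_{u\in E}f(u)-\frac c{y-1}\sum_{u\in Y}f(u)\Bigr)=\frac1{2b}+o(1),\]
and let $\psi(E)=0$ for all other $(c+1)$-subsets $E$ of $X'$. For $v\in Y$, summing over the $(c+1)$-subsets of $Y$ that contain $v$ gives
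\[\sum_{E\ni v}\sum_{u\in E}f(u)=\binom{y-2}cf(v)+\binom{y-2}{c-1}\sum_{u\in Y}f(u).\]
Since $\frac c{y-1}\binom{y-1}c=\binom{y-2}{c-1}$, we obtain $\sum_{E\ni v}\psi(E)=f(v)$. Therefore, for large $n$, the weights $\omega=(1-\frac1b)\mathbf 1_{\B'}+\psi$ are rational numbers in $[0,1]$, and $\sum_{E\ni v}\omega(E)=D$ for every $v\in X'$.

Let $L$ be a common denominator of these weights. Define a $(c+1)$-graph $G$ on $X'\times\mathbb Z_L$ as follows. For each $(c+1)$-subset $E$ of $X'$, take as edges the sets $\{(v,a_v):v\in E\}$ for which $\sum_{v\in E}a_v$ is congruent modulo $L$ to one of $1,\ldots,L\omega(E)$. Each vertex $(v,a)$ with $v\in E$ is in $\omega(E)L^c$ of the edges arising from $E$. So $G$ is regular of degree $DL^c$, and
\[x(G)=\frac{c!\,D}{|X'|^c}\geq\Bigl(1-\frac1b\Bigr)x-o(1).\]
Each member of $\partial G$ projects to a member of $\partial\B$ or to a $c$-subset of a group. By \eqref{e:shadowB},
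\[\sigma(G)\leq1-sx+b^{1-c}+o(1).\]
Thus $\lambda\geq\min\{(1-\frac1b)x,\;x-b^{1-c}/s\}$. Letting $b\to\infty$ completes the proof.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:limit}}}]
The ratio $\SP(n,k)/\binom nc$ is at most $1$. By Lemmas~\ref{l:limitlower} and~\ref{l:limitupper}, its only limit point is $\lambda$. In Lemma~\ref{l:upper} we now have $a\to s\lambda$ and $b\to\lambda$, so $s\lambda+\lambda^{1-1/c}\leq1$. Hence $\lambda\leq\xi$. Since $0<\xi<1$, we have $\xi^{1-1/c}>\xi$, and so $\xi<\frac1{s+1}$.

If $s=\ell^c-\ell$, then $\xi=\ell^{-c}$. Let $G$ be the disjoint union of $\ell$ complete $(c+1)$-graphs, each on $q$ vertices. As $q\to\infty$ we have $x(G)\to\ell^{-c}$ and $(1-\sigma(G))/s\to(1-\ell^{1-c})/s=\ell^{-c}$. So $\lambda\geq\ell^{-c}$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:main}}}]
Suppose that $\max\{c,s\}$ does not tend to infinity. Then $c$ and $s$ are constant along some subsequence. By Theorem~\ref{t:limit}, along it $\SP(n,k)/M\to(s+1)\lambda(c,s)<1$.

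Now suppose that $\max\{c,s\}\to\infty$. It suffices to show that every subsequence has a further subsequence along which $\SP(n,k)/M\to1$. We may therefore assume that one of the following holds.
\begin{itemize}
\item $c\to\infty$. Then Theorem~\ref{t:largec} applies.
\item $c$ is constant, $s\to\infty$ and $r^{c+1}/k^2\to\infty$. Then Theorem~\ref{t:fixedc} applies.
\item $c$ is constant and $r^{c+1}=O(k^2)$. Then $r=o(k)$, and
\[\SP(n,k)\geq\SP(ck,k)=\binom{ck-1}{c-1}\sim\frac{n^{c-1}}{(c-1)!}\sim M.\qedhere\]
\end{itemize}
\end{proof}

\section{Conclusion}

The one first-order question that we leave is the explicit evaluation of $\lambda(c,s)$ when $s$ is not of the form $\ell^c-\ell$. This asks how small the shadow of a regular hypergraph of given density can be. The analogous problem under a minimum degree condition was posed by F\"uredi and Zhao \cite{FZ} and studied further in \cite{LLZ}.

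Even $\lambda(2,1)$ is unknown. Consider the triples from $\mathbb Z_6\times\{1,\ldots,L\}$ in which no two first coordinates differ by $\pm1$. They form a regular $3$-graph with $x(G)\to\frac13$ and $\sigma(G)\to\frac23$ as $L\to\infty$. So Theorem~\ref{t:limit} gives
\[\tfrac13\leq\lambda(2,1)\leq\tfrac12(3-\sqrt5).\]
In particular $\SP(3k-1,k)\geq(\frac32-o(1))k^2$, whereas the lower bound from \cite{GH} is $(\frac98-o(1))k^2$.

Theorems~\ref{t:fixedk} and~\ref{t:fixedc} determine the order of $1-\SP(n,k)/\MMS(n,k)$ at the two ends of the parameter range. We have not determined it when $c$ and $k$ both grow, where we do not expect Theorem~\ref{t:largec} to be sharp. It would also be interesting to know whether the hypothesis $r^{c+1}/k^2\to\infty$ in Theorem~\ref{t:fixedc} can be weakened to $r\to\infty$.

\end{document}
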